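# Finiteness degrees of algebraic fibres add in group extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1\to K\to G\to\Gamma\to1$ be an extension of groups of type $F_{p+q+1}$. Suppose that $K$ and $\Gamma$ map onto $\mathbb Z^r$ with kernels of type $FP_p$ and $FP_q$, and that the first map extends to $G$. We prove that it has an extension with kernel of type $F_{p+q+1}$. This bound is optimal. The case $q=0$, $r=1$ contains the theorem of Kochloukova and Vidussi. The result follows from a version of Meinert's direct product inequality for arbitrary extensions. We also give a criterion for equality, a version for subnormal series, and a virtual fibring criterion for free-by-RFRS and surface-by-RFRS groups.

## 1. Introduction

Throughout,
$$1\to K\to G\xrightarrow{\ \pi\ }\Gamma\to 1$$
is an exact sequence of finitely generated groups, $R$ is a non-zero commutative ring, and $FP_n$ means $FP_n(\mathbb Z)$. A *surface group* is the fundamental group of a closed orientable surface of genus at least 2.

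A homomorphism $H\to\mathbb Z^r$, with $r\ge1$, is an *$F_k$-fibration* if its image has finite index and its kernel is of type $F_k$. We define *$FP_k(R)$-fibrations* in the same way. For $k=0$ there is no condition on the kernel.

### Previous results

**Theorem** (Kochloukova–Vidussi [KV, Theorem 1.1]). *Let $K$ and $G$ be of type $F_n$, and let $\Gamma^{ab}$ be infinite. Suppose that a discrete character $\phi$ of $K$ has kernel of type $F_{n-1}$ and extends to $G$. Then some discrete extension of $\phi$ to $G$ has kernel of type $F_n$. The same holds with $FP$ in place of $F$.*

The case $n=1$ is due to Kropholler–Walsh [KW] and Friedl–Vidussi [FV]. To my knowledge this is still the best result for general extensions; see the survey [KV2]. It gains one degree of finiteness, however well $\Gamma$ fibres. The iterated version in [KV] gains one degree for each step of a subnormal series, and needs a new character at each step.

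For direct products more is known. Meinert's inequality [Ge, Lemma 9.1] says that degrees $p$ and $q$ in the factors give degree $p+q+1$ in the product. Over a field this is an equality [BG]. Kuckuck obtained the degree $p+q+1$ for fibre products over abelian quotients [Ku1] and, in 2026, over virtually nilpotent quotients, together with a Meinert inequality for fibre products [Ku2]. In all these results the two contributions come from commuting subgroups. We show that they add in any extension.

### New results

**Theorem A.** *Let $p,q\ge0$ and $n=p+q+1$, and let $K$ and $G$ be of type $FP_n(R)$. Let $\Phi\colon G\to\mathbb Z^r$ be a homomorphism such that $\Phi|_K$ is an $FP_p(R)$-fibration. Let $A\colon\Gamma\to\mathbb Z^r$ be an $FP_q(R)$-fibration. Then, for all but finitely many $t\in\mathbb Z$, the extension*
$$\Psi_t=\Phi+tA\pi\colon G\to\mathbb Z^r$$
*of $\Phi|_K$ is an $FP_n(R)$-fibration.*

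*If $R=\mathbb Z$ and $K$ and $G$ are of type $F_n$, then $\Psi_t$ is an $F_n$-fibration for all but finitely many $t$.*

If $\phi\colon K\to\mathbb Z$ extends to a real character of $G$, then a positive multiple of $\phi$ extends to an integral one. So the Kochloukova–Vidussi theorem follows by taking $q=0$ and $r=1$. Theorem A improves it in three ways:

- The gain is $q+1$ degrees instead of one.
- The quotient may have any rank.
- The homotopical conclusion needs only homological hypotheses on the two given fibres.

For example, suppose that $K$ and $G$ are finitely presented, $b_1(G)>b_1(\Gamma)$, and $\Gamma$ maps onto $\mathbb Z$ with finitely generated kernel. Then $G$ maps onto $\mathbb Z$ with finitely *presented* kernel.

Section 5 shows that, for every $p$ and $q$, the degree $p+q+1$ cannot be raised and the finiteness hypothesis on $K$ cannot be lowered.

To state the underlying result, put $V(H)=\operatorname{Hom}(H,\mathbb R)$. We regard the Bieri–Neumann–Strebel–Renz invariants $\Sigma^k(H)$ and $\Sigma^k(H;R)$ as cones in $V(H)$, that is, as subsets invariant under positive scalars. In both versions we set $\Sigma^0=V(H)\setminus\{0\}$ and $\Sigma^{-1}=V(H)$.

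**Theorem B** (Meinert's inequality for extensions). *Let $p,q\ge-1$ and $n=p+q+1\ge0$. Let $K$ and $G$ be of type $FP_n(R)$, and let $\alpha\in\Sigma^q(\Gamma;R)$.*

1. *There is an open cone $U\subseteq V(G)$ containing $\alpha\pi$ such that*
$$\chi\in U\ \text{ and }\ \chi|_K\in\Sigma^p(K;R)\quad\Longrightarrow\quad\chi\in\Sigma^{n}(G;R).$$
2. *If $K$ and $G$ are of type $F_n$, the same holds with all three invariants replaced by the homotopical ones. If moreover $p,q\ge0$, the conclusion $\chi\in\Sigma^n(G)$ needs only the homological hypotheses with $R=\mathbb Z$.*

The boundary cases $p=-1$ and $q=-1$ are known. We include them because Theorem D needs them.

Let $\Gamma$ be of type $FP_\infty(R)$. Call $0\ne\alpha\in V(\Gamma)$ *perfect of index $d$* if the Novikov homology $H_i(\Gamma;\widehat{R\Gamma}^\alpha)$ is zero for $i\ne d$ and is a non-zero free module for $i=d$. Every non-zero character of a non-abelian free group or a surface group is perfect of index 1. Indices add under direct products (Lemma 6.2).

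**Theorem C** (Equality). *Let $K$ and $\Gamma$ be of type $FP_\infty(R)$, and let $\alpha\in V(\Gamma)$ be perfect of index $d$. For each $p\ge0$ there is an open cone $U\ni\alpha\pi$ such that, for all $\chi\in U$,*
$$\chi\in\Sigma^{p+d}(G;R)\iff\chi|_K\in\Sigma^p(K;R).$$

For free $\Gamma$, compare [KV, Corollary 1.2].

Next consider a subnormal series $1=G_0\trianglelefteq G_1\trianglelefteq\dots\trianglelefteq G_m=G$ with factors $\Gamma_i=G_i/G_{i-1}$. Fix $n\ge1$ and one version of the invariants, either homotopical or homological over $R$. For $\chi\in V(H)$ put
$$\delta(\chi)=\max\{k\in\{0,\dots,n+1\}:\chi\in\Sigma^{k-1}(H)\}.$$

**Theorem D.** *Let all $\Gamma_i$ be of type $F_n$ (respectively $FP_n(R)$). Let $\Phi_i\colon G\to\mathbb Z^r$ vanish on $G_{i-1}$, and let $\phi_i\colon\Gamma_i\to\mathbb Z^r$ be the induced map. Suppose that*
$$\sum_{i=1}^m\delta(\lambda\phi_i)\ge n+1\quad\text{for every non-zero linear form }\lambda\text{ on }\mathbb R^r.\tag{1}$$
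*Then $\sum_i t_i\Phi_i$ is an $F_n$-fibration (respectively an $FP_n(R)$-fibration) whenever $t_1=1$ and each integer $t_j$, $j\ge2$, is sufficiently large in terms of the preceding ones.*

If $R$ is a field, the product formula [BG, Theorem 1.3] shows that (1) holds exactly when $\sum\phi_i\colon\prod\Gamma_i\to\mathbb Z^r$ is an $FP_n(R)$-fibration. In this sense an iterated extension fibres at least as well as the direct product of its factors, provided the maps on the factors extend.

**Corollary E.** *Let $e_i$ be the dimension of the space of characters of $\Gamma_i$ whose pull-back to $G_i$ extends to $G$.*

1. *Let $1\le n<m$, and let all $\Gamma_i$ be of type $F_n$. Let $r$ be the sum of the $m-n$ smallest $e_i$. Then $G$ has a normal subgroup of type $F_n$ with quotient $\mathbb Z^r$. For direct products of non-abelian free groups no larger $r$ is possible.*
2. *Let $m\ge2$, let each $\Gamma_i$ be a finitely generated non-abelian free group or a surface group, and let $1\le r\le\min e_i$. Then $G$ has a normal subgroup with quotient $\mathbb Z^r$ that is of type $F_{m-1}$ but not $FP_m(\mathbb Q)$.*

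For $r=1$, the poly-free and poly-surface cases of part 2 are in [KV].

Finally, call the extension *virtually excessive* if some finite-index subgroup $G'\le G$ has a character that is non-zero on $K\cap G'$.

**Corollary F.** *Let $n\ge1$, let $K$ and $\Gamma$ be of type $FP_n(\mathbb Q)$, and let $\Gamma$ be virtually RFRS. Then a finite-index subgroup of $G$ has an $FP_n(\mathbb Q)$-fibration to $\mathbb Z$ if either*

- *(i) $b_i^{(2)}(\Gamma)=0$ for all $i\le n$, or*
- *(ii) $b_i^{(2)}(\Gamma)=0$ for all $i\le n-1$ and the extension is virtually excessive.*

*If $K$ is a non-abelian free group or a surface group, the converse also holds.*

No RFRS assumption is made on $G$. For free-by-free groups and $n=1$, this is the criterion of [KW].

### Method and credit

We use the Lyndon–Hochschild–Serre spectral sequence with Novikov coefficients, as in the proof for direct products in [Ku2, §3], which builds on work of Schütz. In a direct product the homology of $K$ is a module over the Novikov ring of $\Gamma$, because the factors commute. Proposition 3.1 replaces this fact for general extensions.

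Section 4 uses two ideas from [FV] and [KV]: pulling the extension back to a group that maps onto $\Gamma$, and using that the resulting kernel commutes with $K$.

## 2. Preliminaries

For $\chi\in V(H)$, the *Novikov ring* $\widehat{RH}^\chi$ consists of the formal sums $\sum a_hh$ whose support meets each set $\{\chi\le c\}$ in a finite set. For $\chi=0$ it is $RH$. Resolutions consist of left modules, and $H_i(H;M)=\operatorname{Tor}^{RH}_i(M,R)$ for a right module $M$. We identify a map of based free modules with its matrix, and use the same letter for the map it induces after tensoring with $M$.

Let $X$ be the Cayley complex of any finite presentation of $H$. Let $X_{\ge s}$ be the full subcomplex on the vertices of *height* $\chi\ge s$. A non-zero $\chi$ lies in $\Sigma^1(H)$ if and only if $X_{\ge0}$ is connected. It lies in $\Sigma^2(H)$ if and only if, in addition, there is $s\le0$ such that every loop in $X_{\ge0}$ is null-homotopic in $X_{\ge s}$.

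We use the following standard results. In (S1)–(S3), $H$ is finitely generated and of type $F_k$ or $FP_k(R)$, as appropriate.

**(S1)** ([BNS], [BR], [Re]; see [BGK, §1].) The invariants are open and decrease with $k$. A map $\Phi\colon H\to\mathbb Z^r$ is an $F_k$-fibration if and only if $\lambda\Phi\in\Sigma^k(H)$ for every non-zero linear form $\lambda$. The same holds for $FP_k(R)$ and $\Sigma^k(H;R)$.

**(S2)** (Sikorav's criterion; [Bi, Theorem A.1], [Fi, Theorem 5.3].) We have $\chi\in\Sigma^k(H;R)$ if and only if $H_i(H;\widehat{RH}^\chi)=0$ for all $i\le k$.

**(S3)** ([BR], [Re].) We have $\Sigma^1(H)=\Sigma^1(H;\mathbb Z)$, and $\Sigma^k(H)=\Sigma^2(H)\cap\Sigma^k(H;\mathbb Z)$ for $k\ge2$.

**(S4)** ([Me2]; see [KV, §2].) Let $H$ be the fundamental group of a finite graph of finitely presented groups. Suppose that $\chi$ restricts to an element of $\Sigma^2$ on every vertex group and to an element of $\Sigma^1$ on every edge group. Then $\chi\in\Sigma^2(H)$.

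Recall also that if $K$ is of type $F_n$, then $G$ is of type $F_n$ if and only if $\Gamma$ is. The same holds for $FP_n(R)$.

We need two elementary observations.

**Contractions.** Let $P\to R$ be a free $RH$-resolution, and let $RH\to S$ be a ring homomorphism with $H_i(H;S)=0$ for $i\le k$. By projectivity and induction, there are $S$-linear maps $h_i\colon S\otimes P_i\to S\otimes P_{i+1}$ with $\partial h_i+h_{i-1}\partial=1$ for $i\le k$. Hence $H_i(H;M)=0$ for $i\le k$ and every right $S$-module $M$.

**Truncation.** For a finite matrix $B$ over $\widehat{RH}^\chi$, let $v(B)$ be the minimum of $\chi$ on the supports of its entries, with $v(0)=\infty$. Then $v(BB')\ge v(B)+v(B')$.

Call $B$ *$\chi$-positive* if $v(B)>0$. If $B$ is square and positive, then $1-B$ is invertible, with inverse $\sum_{k\ge0}B^k$. It follows that if $B$ is invertible and $v(B-B')$ is large enough, then $B'$ is invertible.

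Deleting all terms of $B$ above a given height produces a *truncation* $B'$. It is a matrix over $RH$, and $v(B-B')$ can be made as large as we wish.

## 3. Proof of Theorem B(1)

For $\chi\in V(G)$ write
$$\Lambda=\widehat{RG}^\chi,\qquad M_j^\chi=H_j(K;\Lambda).$$
Each $M^\chi_j$ is a right $R\Gamma$-module, and there is a spectral sequence
$$E^2_{ij}=H_i(\Gamma;M_j^\chi)\Longrightarrow H_{i+j}(G;\Lambda).\tag{2}$$

**Proposition 3.1.** *Let $K$ be of type $FP_n(R)$, and let $0\neq\alpha\in V(\Gamma)$. Let $B$ be a $k\times k$ matrix over $R\Gamma$ that is invertible over $\widehat{R\Gamma}^\alpha$. There is an open cone $U\ni\alpha\pi$ such that, for every $\chi\in U$, the matrix $B$ acts on $(M_j^\chi)^k$ bijectively if $j<n$ and surjectively if $j=n$.*

*Proof.* Choose a truncation $B'$ of $B^{-1}$ such that $1-BB'$ and $1-B'B$ are $\alpha$-positive. The conclusion for both $BB'$ and $B'B$ implies the conclusion for $B$. So we may assume that $B=1-D$ with $D$ an $\alpha$-positive matrix over $R\Gamma$.

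Let $Q\to R$ be a free $RK$-resolution with finite bases in degrees at most $n$. For $g\in G$, choose an $R$-linear augmentation-preserving chain map $\tau_g\colon Q\to Q$ such that
$$\tau_g(\kappa x)=(g^{-1}\kappa g)\,\tau_g(x)\qquad(\kappa\in K).$$
The action of $\pi(g)$ on $M_j^\chi$ is induced by the chain map
$$T_g\colon\Lambda\otimes_{RK}Q\to\Lambda\otimes_{RK}Q,\qquad T_g(\ell\otimes x)=\ell g\otimes\tau_g(x).$$
This map is left $\Lambda$-linear. Its matrix entries lie in $RG$, are supported in the coset $gK$, and do not depend on $\chi$.

Choose a lift $g\in G$ of each $\gamma\in\Gamma$ that occurs in $D$, and replace $\gamma$ by $T_g$ in every entry of $D$. This gives a $\Lambda$-linear chain endomorphism $T$ of $C=(\Lambda\otimes_{RK}Q)^k$. It induces the action of $D$ on $H_j(C)=(M_j^\chi)^k$.

Let $E\subset G$ be the union of the supports of the entries of $T$ in degrees at most $n$. This set is finite and independent of $\chi$. Since $D$ is $\alpha$-positive, $\alpha\pi$ is positive on $E$. Put
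$$U=\{\chi\in V(G):\chi(g)>0\text{ for all }g\in E\}.$$

For $\chi\in U$ and $j\le n$, the matrix of $T$ on $C_j$ is $\chi$-positive. Hence the chain map $1-T$ is bijective on $C_j$ for $j\le n$. It is therefore bijective on cycles in degrees $j\le n$, and on boundaries in degrees $j<n$. The statement about homology follows. ∎

**Lemma 3.2.** *Let $C$ be a chain complex, let $h$ be any map of degree 1, and put $u=\partial h+h\partial$. If $u$ is surjective on $C_i$ and injective on $C_{i-1}$, then $H_i(C)=0$.*

*Proof.* Note that $\partial u=u\partial$. Write a cycle $z\in C_i$ as $z=uy$. Then $u\partial y=\partial z=0$, so $\partial y=0$. Hence $z=\partial hy$. ∎

*Proof of Theorem B(1).* If $q=-1$, put $U=V(G)$.

Otherwise, let $P\to R$ be a free $R\Gamma$-resolution that is finitely generated in degrees at most $n$. Note that $q\le n$. By (S2), $\widehat{R\Gamma}^\alpha\otimes P$ has a contraction in degrees at most $q$, and it has only finitely many non-zero matrix entries. Truncating it gives $R\Gamma$-linear maps $h_i\colon P_i\to P_{i+1}$ such that the maps
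$$u_i=\partial h_i+h_{i-1}\partial\qquad(0\le i\le q)$$
are invertible over $\widehat{R\Gamma}^\alpha$. Let $U$ be the intersection of the cones that Proposition 3.1 gives for $u_0,\dots,u_q$.

Let $\chi\in U$ with $\chi|_K\in\Sigma^p(K;R)$. We show that $E^2_{ij}=0$ in (2) whenever $i+j\le n$.

- Suppose $i\le q$. Then $u_i$ is surjective on $M_j^\chi\otimes P_i$. If $i\ge1$, then $j<n$, so $u_{i-1}$ is injective on $M_j^\chi\otimes P_{i-1}$. If $i=0$, that module is zero. Lemma 3.2 gives $E^2_{ij}=0$.
- Suppose $i>q$. Then $j\le n-q-1=p$. The ring $\Lambda$ is a right module over its subring $\widehat{RK}^{\chi|_K}$. So $M_j^\chi=0$, by (S2) and the observation on contractions.

Thus $H_k(G;\Lambda)=0$ for $k\le n$, and (S2) gives $\chi\in\Sigma^n(G;R)$. ∎

## 4. Proof of Theorem B(2)

By (S3), the remaining work is in dimension 2. Call a word *non-negative* if all its prefixes have height at least 0.

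**Lemma 4.1.** *If $K$ and $\Gamma$ are finitely presented and $\alpha\in\Sigma^2(\Gamma)$, then $\alpha\pi\in\Sigma^2(G)$.*

*Proof.* This is well known, but we recall the argument. Take finite presentations of $K$ and $\Gamma$ with generating sets $S$ and $Y$. Then $G$ has a finite presentation on $S\sqcup Y$ with the following relations:

- the relators of $K$;
- $xy=y\cdot(\text{an }S\text{-word})$, for $x\in S^{\pm1}$ and $y\in Y^{\pm1}$;
- $\omega=(\text{an }S\text{-word})$, for each relator $\omega$ of $\Gamma$.

Letters of $S$ have height 0. Every element of height at least 0 is represented by a non-negative $Y$-word followed by an $S$-word. Hence $\alpha\pi\in\Sigma^1(G)$.

Let $w$ be a non-negative word that is trivial in $G$. Using the second family of relations, push all $S$-letters to the right. This homotopy visits only heights that $w$ already visits. It produces a word $w_Yw_S$, where $w_Y$ is a non-negative $Y$-word that is trivial in $\Gamma$.

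Let $s$ be the constant for $\alpha\in\Sigma^2(\Gamma)$. The word $w_Y$ can be reduced to the empty word by inserting and deleting backtracks and relators, at heights at least $s$. Each move can be made in $G$ at the same heights, at the cost of new $S$-letters, which we again push to the right. We are left with an $S$-word that is trivial in $K$. It is null-homotopic at height 0. ∎

**Lemma 4.2.** *Let $\rho\colon\tilde G\to G$ be an epimorphism of finitely presented groups, and let $\chi\in V(G)$ satisfy $\chi\rho\in\Sigma^2(\tilde G)$. Suppose that some $\kappa\in\tilde G$ with $\chi\rho(\kappa)\ne0$ centralises $\ker\rho$. Then $\chi\in\Sigma^2(G)$.*

*Proof.* Present $G$ by adding finitely many relators $\nu_1,\dots,\nu_l$ to a finite presentation of $\tilde G$. This gives a height-preserving map $\tilde X\to X$ of Cayley complexes that is onto on vertices. Since $\tilde X_{\ge0}$ is connected, so is $X_{\ge0}$.

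Let $w$ be a non-negative word that is trivial in $G$. In $\tilde G$ we can write
$$w=\prod_a g_a\,\nu_{i_a}^{\pm1}\,g_a^{-1}.$$
Multiplying $g_a$ on the right by a power of $\kappa$ does not change this product. So we may assume that each $g_a$ is high enough for the path labelled $\nu_{i_a}^{\pm1}$ from $g_a$ to stay in $\tilde X_{\ge0}$.

Represent each $g_a$ by a non-negative word $v_a$, and put $w'=\prod_a v_a\nu_{i_a}^{\pm1}v_a^{-1}$. This word is non-negative, and its loop is null-homotopic in $X_{\ge0}$.

The paths $w$ and $w'$ in $\tilde X_{\ge0}$ have the same endpoints. So they are homotopic in $\tilde X_{\ge s}$, where $s$ is the constant for $\chi\rho$. Projecting to $X$ shows that $w$ is null-homotopic in $X_{\ge s}$. ∎

**Lemma 4.3.** *If $\alpha\in\Sigma^1(\Gamma)$, then there are a finitely presented group $\Delta$ and an epimorphism $\theta\colon\Delta\to\Gamma$ with $\alpha\theta\in\Sigma^2(\Delta)$.*

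*Proof.* Choose generators $t,y_1,\dots,y_l$ of $\Gamma$, all of positive height. This is possible because the $y_i$ can be multiplied by powers of $t$. Let $\varepsilon>0$ be the least height of a generator.

As in the usual $\Sigma^1$-criterion, choose a non-negative word $w_i$ representing $t^{-1}y_it$. Put
$$\Delta=\langle t,y_1,\dots,y_l\mid y_it=tw_i,\ 1\le i\le l\rangle,$$
and let $\theta$ be the obvious map. Let $Z$ be the Cayley complex, with height function $\alpha\theta$.

For a vertex $g$, let $D_g$ be the set consisting of $g$, the edges from $g$ labelled $t,y_1,\dots,y_l$, and the $l$ two-cells based at $g$. The sets $D_g$ partition the cells of $Z$. Every vertex other than $g$ of a cell in $D_g$ is higher than $g$ by at least $\varepsilon$. The $y_i$-edge at $g$ occurs exactly once in the boundary of the $i$-th two-cell at $g$, and in no other two-cell of $D_g$.

Every finite subcomplex of $Z$ lies in a subcomplex of the form
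$$Z_W=Z_{\ge0}\cup\bigcup_{g\in W}D_g,$$
where $W$ is a finite set of vertices of negative height. To find $W$, start with the negative vertices of the given subcomplex. Then repeatedly add the negative vertices of the cells in $D_g$, for each $g$ already chosen. The process stops, because each step raises the height by at least $\varepsilon$.

Let $g\in W$ have least height. The only cells of $Z_W$ incident with $g$ are those in $D_g$. So we can collapse each two-cell of $D_g$ from its $y_i$-edge, and then collapse the $t$-edge from $g$. This leaves $Z_{W\setminus\{g\}}$. By induction, $Z_W$ deformation retracts to $Z_{\ge0}$.

Since $Z$ is connected and simply connected, so is $Z_{\ge0}$. ∎

**Proposition 4.4.** *The homotopical statement of Theorem B holds for $n=2$.*

*Proof.* Here $K$, $G$ and $\Gamma$ are finitely presented. The case $(p,q)=(-1,2)$ follows from Lemma 4.1, with $U=\Sigma^2(G)$.

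In the other three cases, $\chi|_K\ne0$. For an epimorphism $\theta\colon\Delta\to\Gamma$ with $\Delta$ finitely presented, put
$$\tilde G=\{(g,x)\in G\times\Delta:\pi(g)=\theta(x)\}.$$
This is an extension of $K=K\times1$ by $\Delta$, so it is finitely presented. The projection $\rho\colon\tilde G\to G$ is onto, and its kernel $1\times\ker\theta$ commutes with $K$. By Lemma 4.2 it suffices to choose $\Delta$ and $U$ so that the hypotheses on $\chi$ imply $\chi\rho\in\Sigma^2(\tilde G)$.

*Case $(2,-1)$.* Take $\Delta$ free of finite rank and $U=V(G)$. Apply (S4) to the action of $\tilde G$ on the Cayley tree of $\Delta$. All stabilisers equal $K$.

*Case $(1,0)$.* Take $\Delta$ free on $y_1,\dots,y_l$, with $\alpha\theta(y_1)\ne0$. Then $\tilde G$ is the fundamental group of a graph of groups with one vertex group $H=K\rtimes\langle y_1\rangle$ and $l-1$ edge groups equal to $K$. The character $\alpha\pi\rho|_H$ has finitely presented kernel $K$, so it lies in $\Sigma^2(H)$. Thus
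$$U=\{\chi:\chi\rho|_H\in\Sigma^2(H)\}$$
is an open cone containing $\alpha\pi$. Now apply (S4).

*Case $(0,1)$.* Take $\Delta$ from Lemma 4.3. Lemma 4.1, applied to $\tilde G\to\Delta$, gives $\alpha\pi\rho\in\Sigma^2(\tilde G)$. Take $U=\{\chi:\chi\rho\in\Sigma^2(\tilde G)\}$. ∎

*Proof of Theorem B(2).* The homotopical hypotheses imply the homological ones over $\mathbb Z$. So, under either set of hypotheses, part (1) gives a cone on which $\chi\in\Sigma^n(G;\mathbb Z)$. If $n\le1$ we are done.

If $n\ge2$, choose $p',q'\ge-1$ with $p'\le p$, $q'\le q$ and $p'+q'=1$. When $p,q\ge0$, choose $(p',q')$ to be $(1,0)$ or $(0,1)$. In these degrees the homological and homotopical hypotheses agree. Proposition 4.4 gives a cone on which $\chi\in\Sigma^2(G)$. Intersect the two cones and apply (S3). ∎

## 5. Proof and sharpness of Theorem A

*Proof of Theorem A.* Let $\mathbb S$ be the unit sphere of linear forms on $\mathbb R^r$. By (S1), for every $\lambda\in\mathbb S$ and every $t$,
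$$\lambda A\in\Sigma^q(\Gamma;R),\qquad\lambda\Psi_t|_K=\lambda\Phi|_K\in\Sigma^p(K;R).$$

Fix $\lambda_0\in\mathbb S$, and let $U$ be the cone that Theorem B gives for $\alpha=\lambda_0A$. As $(\lambda,t)\to(\lambda_0,+\infty)$,
$$t^{-1}\lambda\Psi_t=\lambda A\pi+t^{-1}\lambda\Phi\longrightarrow\alpha\pi.$$
So there are a neighbourhood $O$ of $\lambda_0$ and a number $t_0$ such that $\lambda\Psi_t\in U$ for all $\lambda\in O$ and $t\ge t_0$. For these $\lambda$ and $t$, Theorem B gives $\lambda\Psi_t\in\Sigma^n(G;R)$. In the homotopical case it gives $\lambda\Psi_t\in\Sigma^n(G)$.

By compactness of $\mathbb S$, one value of $t_0$ works for all $\lambda$. Now apply (S1). For negative $t$, replace $A$ by $-A$. ∎

**Sharpness.** Let $F$ be free of rank 2. A character of $F^k$ lies in $\Sigma^j(F^k)$ if and only if it is non-zero on more than $j$ factors. The same holds for $\Sigma^j(F^k;\mathbb Q)$; see [Me1] and [BG]. In particular, $F^k$ has no $FP_k(\mathbb Q)$-fibration. Fix $p,q\ge0$ and put $n=p+q+1$.

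*The conclusion cannot be raised.* Take $K=F^{p+1}$, $\Gamma=F^{q+1}$ and $G=K\times\Gamma$, all of type $F_\infty$. Sending every free generator to 1 gives an $F_p$-fibration of $K$ and an $F_q$-fibration of $\Gamma$. But $G=F^{n+1}$ has no $FP_{n+1}(\mathbb Q)$-fibration.

*Type $F_{n-1}$ is not enough for $K$.* Take $G=F^n$, and let $(\Phi,\pi)\colon G\to\mathbb Z^2$ be the abelianisation map on each factor. Let $\Gamma=\mathbb Z$, $K=\ker\pi$ and $A=\mathrm{id}$. Then $K$ and $\ker(\Phi|_K)$ are of type $F_{n-1}$, and $\ker A$ is trivial. All the other hypotheses of Theorem A hold, but $G$ has no $FP_n(\mathbb Q)$-fibration.

## 6. Proof of Theorem C

Write $L=R\Gamma$ and $\hat L=\widehat{R\Gamma}^\alpha$.

**Lemma 6.1.** *Let $\alpha$ be perfect of index $d$. There is a finite set $\mathcal B$ of square matrices over $L$, all invertible over $\hat L$, with the following property. Let $M$ be a right $L$-module such that every matrix in $\mathcal B$ acts bijectively on the corresponding power of $M$. Then $H_i(\Gamma;M)=0$ for $i<d$. If $M\ne0$, then $H_d(\Gamma;M)\ne0$.*

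*Proof.* Let $P\to R$ be a resolution by finitely generated free $L$-modules, and put $\hat P=\hat L\otimes_LP$. This is a non-negative complex of projective modules with projective homology. It is therefore the direct sum of a contractible complex and a module $\hat L^b$ in degree $d$, where $b\ge1$.

So there are maps $h\colon\hat P_i\to\hat P_{i+1}$, $\iota\colon\hat L^b\to\hat P_d$ and $\sigma\colon\hat P_d\to\hat L^b$ such that
$$\partial\iota=0,\qquad\sigma\partial=0,\qquad\sigma\iota=1,\qquad u_i:=(\partial h+h\partial)|_{\hat P_i}=1\ \ (i\ne d).$$
Define an endomorphism of $\hat P_{d-1}\oplus\hat P_{d+1}\oplus\hat L^b$ by
$$\Theta(x,y,w)=\big(u_{d-1}x+\partial\iota w,\ \ u_{d+1}y+h(hx+\iota w),\ \ \sigma(hx+\iota w+\partial y)\big).\tag{3}$$
By the identities above, $\Theta(x,y,w)=(x,\ y+hhx+h\iota w,\ w+\sigma hx)$. Hence $\Theta$ is invertible.

Now replace $\iota$, $\sigma$, and $h$ in degrees at most $d+2$, by truncations. Redefine $u_i=\partial h+h\partial$, and redefine $\Theta$ by (3). These maps are now defined over $L$. If the truncations are close enough, all members of
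$$\mathcal B=\{\Theta\}\cup\{u_i:0\le i\le d+2,\ i\ne d\}$$
remain invertible over $\hat L$. From now on we use only the definitions of $u_i$ and $\Theta$, and we work in $M\otimes_LP$.

The vanishing for $i<d$ follows from Lemma 3.2.

Let $0\ne w\in M^b$. Choose $x$ with $u_{d-1}x=-\partial\iota w$. Applying $\partial$ gives $u_{d-2}\partial x=0$, so $\partial x=0$. Put $z=hx+\iota w$. Then
$$\partial z=u_{d-1}x+\partial\iota w=0.$$

Suppose that $z$ is a boundary, say $z=-\partial y_0$. Choose $e$ with $u_{d+2}e=hy_0$, and put $y=y_0-\partial e$. Then $\partial y=-z$, and
$$\partial hy=\partial hy_0-\partial h\partial e=\partial hy_0-\partial u_{d+2}e=0.$$
Hence $u_{d+1}y=h\partial y=-hz$. By (3), $\Theta(x,y,w)=0$, which contradicts the injectivity of $\Theta$. So $z$ represents a non-zero class in $H_d(\Gamma;M)$. ∎

*Proof of Theorem C.* By (S2), $\alpha\in\Sigma^{d-1}(\Gamma;R)$. Theorem B therefore gives a cone $U$ on which the implication $\Leftarrow$ holds. By Proposition 3.1, we may shrink $U$ so that, for $\chi\in U$, Lemma 6.1 applies to every $M_j^\chi$ with $j\le p+d$.

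Let $\chi\in U$ with $\chi|_K\notin\Sigma^p(K;R)$. As a right $RK$-module, $\Lambda$ is the direct sum of $\widehat{RK}^{\chi|_K}$ and the module of sums supported outside $K$. So (S2) shows that $M_a^\chi\ne0$ for some $a\le p$. Take $a$ minimal.

By Lemma 6.1, $E^2_{d,a}\ne0$ in (2). The differentials into this term start in rows $j<a$, which vanish. The differentials out of it end at positions $(i,j)$ with $i<d$ and $j\le a+d-1$, which vanish by Lemma 6.1. Hence $H_{a+d}(G;\Lambda)\ne0$, and so $\chi\notin\Sigma^{p+d}(G;R)$. ∎

**Lemma 6.2.** *Every non-zero character of a finitely generated non-abelian free group or a surface group is perfect of index 1. If $\alpha_i\in V(\Gamma_i)$ is perfect of index $d_i$ for $i=1,2$, then $\alpha_1+\alpha_2\in V(\Gamma_1\times\Gamma_2)$ is perfect of index $d_1+d_2$.*

*Proof.* A difference of two group elements of different heights is a unit of $\hat L$. Choose a standard generator $x$ with $\alpha(x)\ne0$.

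For a free group of rank $k$, the complex is $\hat L^k\to\hat L$, and the entry $x-1$ is a unit. So the homology is $\hat L^{k-1}$, in degree 1.

For a surface group with relator $\omega=\prod[a_i,b_i]$, the complex is $\hat L\to\hat L^{2g}\to\hat L$. Let $x'$ be the generator paired with $x$ in $\omega$. The Fox derivative $\partial\omega/\partial x'$ is a difference of two elements of heights $0$ and $\alpha(x)$. So both it and $x-1$ are units. Cancelling them leaves $\hat L^{2g-2}$ in degree 1.

For a product, each $\hat P(\Gamma_i)$ is chain homotopy equivalent to a non-zero free module in degree $d_i$. Tensor these equivalences over $R$, and extend scalars along the ring homomorphism $\hat L_1\otimes_R\hat L_2\to\hat L$. ∎

## 7. Subnormal series

*Proof of Theorem D.* By (S1), $\delta$ is lower semicontinuous. Put $\Psi_j=\sum_{i\le j}t_i\Phi_i$. We choose the $t_j$ successively so that
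$$\delta(\lambda\Psi_j|_{G_j})+\sum_{i>j}\delta(\lambda\phi_i)\ge n+1\quad\text{for all }\lambda\in\mathbb S.\tag{4}$$
For $j=1$ this is (1). For $j=m$ it gives the theorem, by (S1).

Assume (4) for $j-1$, and fix $\lambda_0\in\mathbb S$. Put
$$a=\delta(\lambda_0\Psi_{j-1}|_{G_{j-1}}),\qquad b=\delta(\lambda_0\phi_j).$$
If $a+b>n+1$, decrease them to non-negative integers with sum $n+1$.

We claim that $\delta(\lambda\Psi_j|_{G_j})\ge a+b$ for all $\lambda$ in a neighbourhood of $\lambda_0$ and all large $t_j$. This is trivial if $a+b=0$. Otherwise apply Theorem B to
$$1\to G_{j-1}\to G_j\to\Gamma_j\to1,$$
with $\alpha=\lambda_0\phi_j$, $p=a-1$ and $q=b-1$, to get a cone $U$. As in the proof of Theorem A, $\lambda\Psi_j|_{G_j}\in U$ when $\lambda$ is near $\lambda_0$ and $t_j$ is large. Its restriction to $G_{j-1}$ is $\lambda\Psi_{j-1}|_{G_{j-1}}$. This does not depend on $t_j$, and it lies in $\Sigma^{a-1}$ for $\lambda$ near $\lambda_0$. The claim follows.

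The terms of (4) with $i>j$ do not decrease near $\lambda_0$. So (4) holds near $\lambda_0$ for all large $t_j$. Compactness of $\mathbb S$ completes the inductive step. ∎

*Proof of Corollary E.* The space of characters of $G$ that vanish on $G_{i-1}$ is defined over $\mathbb Q$, and so is its restriction map to $G_i$. Hence there are maps $c_i\colon G\to\mathbb Z^{e_i}$ such that $c_i(G_{i-1})=0$ and $c_i(G_i)$ has finite index.

(1) We may assume $r\ge1$. Choose $\sum e_i$ vectors in $\mathbb Z^r$ such that any $r$ of them are linearly independent. Distinct vectors of the form $(1,s,\dots,s^{r-1})$ will do. Divide them into blocks of sizes $e_1,\dots,e_m$. The $i$-th block defines a map $\ell_i\colon\mathbb Z^{e_i}\to\mathbb Z^r$. Put $\Phi_i=\ell_ic_i$.

A non-zero $\lambda$ kills fewer than $r$ of the vectors, so it kills fewer than $m-n$ entire blocks. Thus $\lambda\phi_i\ne0$ for at least $n+1$ indices $i$, and condition (1) holds. Theorem D gives the required subgroup.

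For optimality, let $G$ be a direct product of free groups of ranks $e_i\ge2$, and let $\Psi\colon G\to\mathbb Z^{r'}$ be onto, with $r'>r$. Some non-zero $\lambda\Psi$ vanishes on the $m-n$ factors of smallest rank. It is then non-zero on at most $n$ factors, so it is not in $\Sigma^n(G)$, by [Me1].

(2) Since $r\le e_i$, we can choose $\Phi_i\colon G\to\mathbb Z^r$ so that every $\phi_i$ has finite-index image. Then condition (1) holds with $n=m-1$.

Fix one $\lambda\ne0$. By Lemma 6.2, every $\lambda\phi_i$ is perfect of index 1. In particular, $\lambda\phi_1\notin\Sigma^1(G_1;\mathbb Q)$. At each step of the proof of Theorem D, take $t_j$ large enough for Theorem C to apply as well. By induction,
$$\lambda\Psi_j|_{G_j}\notin\Sigma^j(G_j;\mathbb Q)\quad\text{for all }j.$$
So $\ker\Psi_m$ is of type $F_{m-1}$ but not $FP_m(\mathbb Q)$. ∎

**Example.** Let $G$ be the pure braid group on $m\ge2$ strands of a closed orientable surface of genus $g\ge2$. Forgetting the strands one at a time gives a series whose factors are non-abelian free groups and one surface group. The homology class of the $i$-th strand shows that $e_i\ge2g$. So $G$ has a normal subgroup with quotient $\mathbb Z^{2g}$ that is of type $F_{m-1}$ but not $FP_m(\mathbb Q)$.

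## 8. Proof of Corollary F

We use two published theorems.

- **Kielak–Fisher** ([Ki], [Fi, Theorem A]). Let $\Gamma$ be a finitely generated virtually RFRS group of type $FP_k(\mathbb Q)$. A finite-index subgroup of $\Gamma$ has an $FP_k(\mathbb Q)$-fibration to $\mathbb Z$ if and only if $b_i^{(2)}(\Gamma)=0$ for all $i\le k$.
- **Boschheidgen–Jaikin-Zapirain** ([BJ, Theorem 1.1]). Let $\Gamma$ be sofic, and let $\sigma\colon\Gamma\to GL_k(\mathbb C)$ be a representation. The substitution $\gamma\mapsto\sigma(\gamma)\gamma$ multiplies the von Neumann rank of every matrix over $\mathbb C\Gamma$ by $k$.

Virtually RFRS groups are residually finite, hence sofic.

**Sufficiency.** In case (i), pull back a virtual $FP_n(\mathbb Q)$-fibration of $\Gamma$.

In case (ii), pass to a finite-index subgroup of $G$ and its induced extension. We can arrange that $G$ has an integral character that is non-zero on $K$, and that $\Gamma$ has an $FP_{n-1}(\mathbb Q)$-fibration to $\mathbb Z$. Apply Theorem A with $p=0$ and $q=n-1$.

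**Necessity.** Let $K$ be a non-abelian free group or a surface group. After passing to a finite-index subgroup, let $\psi\colon G\to\mathbb Z$ be onto, with kernel $N$ of type $FP_n(\mathbb Q)$.

If $\psi(K)=0$, then $N/K$ is of type $FP_n(\mathbb Q)$, and (i) follows from the Kielak–Fisher theorem. So assume that $\psi(K)\ne0$. The original extension is then virtually excessive, and we must show that $b_i^{(2)}(\Gamma)=0$ for $i<n$.

Let $\mathcal N$ be the von Neumann algebra of $\Gamma$. Let $\dim$ denote Lück's dimension, which is defined and additive on all $\mathcal N$-modules [Lü, Chapter 6]. For $z\in\mathbb C^\times$, let $\mathbb C_z$ be $\mathbb C$ with $g\in G$ acting as $z^{\psi(g)}$. Give $W_z=\mathcal N\otimes_{\mathbb C}\mathbb C_z$ the diagonal right $G$-action.

For $i\le n$, the $\mathcal N$-module $H_i(N;W_z)$ has finite dimension and does not depend on $z$. The positive generator of $G/N$ acts on it as $z\tau$, where $\tau$ does not depend on $z$.

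The submodules $\ker(z\tau-1)$ are eigenspaces for distinct eigenvalues, so their sum is direct. Hence all but countably many of them have dimension 0. By additivity, the corresponding cokernels also have dimension 0. The Wang sequence now gives
$$\dim H_i(G;W_z)=0\qquad(i\le n)$$
for all but countably many $z$. Fix such a $z$ that is not a root of unity.

The $K$-module $\mathbb C_z$ is non-trivial. So $H_j(K;\mathbb C_z)=0$ for $j\ne1$; in the surface case this uses Poincaré duality. The space $Y=H_1(K;\mathbb C_z)$ is finite-dimensional, and it is non-zero because $K$ has negative Euler characteristic.

Since $K$ acts trivially on $\mathcal N$, the Lyndon–Hochschild–Serre spectral sequence gives
$$H_{i+1}(G;W_z)\cong H_i(\Gamma;\mathcal N\otimes_{\mathbb C}Y),$$
where $\Gamma$ acts diagonally. For $i<n$, the right-hand side is computed from finite boundary matrices over $\mathbb C\Gamma$, twisted by the representation $Y$. By [BJ], its dimension is $\dim_{\mathbb C}Y\cdot b_i^{(2)}(\Gamma)$. Hence $b_i^{(2)}(\Gamma)=0$ for $i<n$, and (ii) holds. ∎
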